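\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}

\numberwithin{equation}{section}

\title[Endomorphisms of Weyl algebras without reduction modulo $p$]{Two properties of endomorphisms of Weyl algebras without reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Lauritzen and Thomsen: in
characteristic zero, an endomorphism of a Weyl algebra is flat, and it
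is an automorphism if it is birational. The proofs stay in
characteristic zero. In fact, every homomorphism from a Weyl algebra to
a noetherian algebra turns out to be flat.
\end{abstract}

\maketitle

\section*{Introduction}

We give elementary proofs of the two main results of \cite{LT}. Let $A$
be a Weyl algebra over a field of characteristic zero and $S$ the image
of an endomorphism $\varphi$ of $A$. The first result
\cite[Theorem 2.7]{LT} says that $A$ is flat over $S$ on both sides. The
second \cite[Theorem 4.3]{LT} says that $S = A$ if $\varphi$ is
\emph{birational} i.e., if $S$ and $A$ have the same division ring of
fractions. The latter is a counterpart of a theorem of Keller
\cite{Keller} on polynomial maps.

Our main observation is that flatness has nothing to do with the target
being a Weyl algebra: \emph{every} homomorphism from $A$ to a noetherian
algebra $T$ is flat (Theorem \ref{ThmFlat}). The tensor product
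$M\otimes_A T$ arises from the tensor product over the ground field by
dividing out the images of $2n$ commuting operators, and the Weyl
relations force these operators to form a regular sequence. The proof
takes less than a page and uses only Hilbert's basis theorem and the
snake lemma. Applied to a translation of $A$, with $T$ a polynomial ring
over a division ring, the same theorem gives the result on birational
endomorphisms (Theorem \ref{ThmBirat}). Here we also need Hilbert
polynomials, the syzygy theorem and the Dieudonn\'e determinant.

Dixmier \cite{Dixmier} asked if every endomorphism of the first Weyl
algebra is invertible. For the $n$-th Weyl algebra with $n\geq 3$ the
answer is now known to be negative, as a consequence of Alp\"oge's
counterexample to the Jacobian conjecture (see \cite[\S1]{KF}). So there
are proper subalgebras $S\subset A$ of the kind considered here.

The proofs in \cite{LT} go through positive characteristic. They rest on
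the structure of the Weyl algebra over its center and on the Poisson
bracket of that center (cf.~\cite{BKK,Tsuchimoto}). These allow an appeal
to the commutative versions of both theorems \cite{BCW}. The return to
characteristic zero requires generic freeness for the first theorem, and
a degree bound for inverses together with the Nullstellensatz for the
second. None of this is used below. We know of no other complete proofs.
An earlier argument for flatness, due to Tsuchimoto, is discussed in
\cite[\S2.3]{LT}, where a gap is pointed out.

Several of our ingredients are borrowed. The commuting operators are
those of the Koszul resolution of the Weyl algebra as a bimodule
(cf.~\cite{Sridharan}). They also appear in \cite[\S3]{LTgraph} as
equations for the graph of an endomorphism. Lemma \ref{LemInj} is the
computation familiar from Kashiwara's equivalence and from the local
freeness of coherent modules with a connection \cite[Chapter 1]{HTT}.
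Proposition \ref{PropUnique} imitates the construction of the divisor
class of a module in \cite[Chapter VII, \S4.7]{Bourbaki}. For
determinants of matrices of differential operators, see
\cite{SK,Adjamagbo}. Our use of them is an elementary substitute for
Quillen's computation of $K_1$ of the Weyl algebra \cite[\S6]{Quillen}.

\section{Preliminaries}

We fix a field $K$ of characteristic zero and an integer $n\geq 1$.
Algebras and their homomorphisms are unital and over $K$. Modules are
right modules unless we say otherwise. The facts recalled in this
section can be found in \cite[Chapter 1]{Bjork} and \cite{Coutinho}.

\subsection{The Weyl algebra}

The algebra $A_n(K)$ has generators
$x_1, \dots, x_n, \partial_1, \dots, \partial_n$ and relations
$[x_i, x_j] = [\partial_i, \partial_j] = 0$ and
$[\partial_i, x_j] = \delta_{ij}$. We put
\begin{align*}
(z_1, \dots, z_{2n}) &= (x_1, \dots, x_n, \partial_1, \dots, \partial_n),\\
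(z_1^*, \dots, z_{2n}^*) &= (-\partial_1, \dots, -\partial_n, x_1, \dots, x_n),
\end{align*}
so that
\begin{equation}\label{rels}
[z_i, z_j]\in K\qquad\text{and}\qquad [z_i, z_j^*] = \delta_{ij}
\end{equation}
for $i, j = 1, \dots, 2n$. The Weyl algebra is a simple, left and right
noetherian domain, and it is isomorphic to its opposite algebra. By
simplicity, the image of an endomorphism is again a Weyl algebra.

The monomials $z_1^{\alpha_1}\cdots z_{2n}^{\alpha_{2n}}$ form a basis.
Their total degree defines the function $\deg$ and the Bernstein
filtration, whose associated graded ring $P$ is a polynomial ring in $2n$
variables. A non-zero element $a$ has a \emph{symbol} $\sigma(a)\in P$,
which is non-zero and homogeneous of degree $\deg a$, and
$\sigma(ab) = \sigma(a)\sigma(b)$.

\subsection{Fractions}

A Weyl algebra $S$ has a division ring of fractions $Q(S)$. Its elements
can be written as $r^{-1}s$ with $r, s\in S$ and $r\neq 0$, and the degree
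extends to a group homomorphism $Q(S)^\times\rightarrow \ZZ$. The functor
$-\otimes_S Q(S)$ is exact, and the modules it kills are the
\emph{torsion modules}. A finitely generated torsion module is a quotient
of a finite direct sum of modules $S/rS$ with $r\neq 0$.

\section{Flatness}

\begin{Lemma}\label{LemInj}
Let $t$ be an endomorphism of a noetherian module $V$ over a $K$-algebra.
If there is a $K$-linear map $d: V\rightarrow V$ with $dt - td = 1$, then
$t$ is injective.
\end{Lemma}
\begin{proof}
We have $d t^m - t^m d = m t^{m-1}$ for $m\geq 1$. Since $V$ is
noetherian, there is a smallest $m\geq 0$ with
$\Ker t^m = \Ker t^{m+1}$. Suppose that $m\geq 1$ and let
$u\in \Ker t^m$. Then
$$
t^{m+1} d u = d t^{m+1} u - (m+1) t^m u = 0.
$$
Therefore $t^m d u = 0$ and $m t^{m-1} u = d t^m u - t^m d u = 0$. This
gives $\Ker t^{m-1} = \Ker t^m$, contradicting the choice of $m$. So
$m = 0$, which means that $\Ker t = 0$.
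\end{proof}

\begin{Theorem}\label{ThmFlat}
Let $A = A_n(K)$ and let $\psi: A\rightarrow T$ be a homomorphism of
algebras. If $T$ is right (left) noetherian, then $T$ is flat as a left
(right) $A$-module. In particular, $A$ is flat on both sides over the
image of any endomorphism of $A$.
\end{Theorem}
\begin{proof}
Passing to opposite algebras interchanges the two cases, so we assume
that $T$ is right noetherian. For a finitely generated $A$-module $M$,
define $T$-linear operators on $M\otimes_K T$ by
$$
t_i(m\otimes b) = m z_i\otimes b - m\otimes \psi(z_i) b
\qquad\text{and}\qquad
d_i(m\otimes b) = m\otimes \psi(z_i^*) b
$$
for $i = 1, \dots, 2n$. By \eqref{rels},
$$
[t_i, t_j] = [z_j, z_i] + [z_i, z_j] = 0
\qquad\text{and}\qquad
[d_j, t_i] = [z_i, z_j^*] = \delta_{ij}.
$$
Thus $M\otimes_K T$ is a module over the polynomial ring
$T[t_1, \dots, t_{2n}]$. If a submodule contains $m\otimes T$, then it
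contains $m z_i\otimes T$ by the formula for $t_i$. Hence the elements
$m\otimes 1$, with $m$ in a finite generating set of $M$, generate
$M\otimes_K T$. By Hilbert's basis theorem it is a noetherian
$T[t_1, \dots, t_{2n}]$-module, and so are its quotients
$$
F_k(M) = (M\otimes_K T)\Big/\sum_{i=1}^k t_i (M\otimes_K T),
\qquad k = 0, \dots, 2n.
$$
For $k < 2n$, the operator $d_{k+1}$ commutes with $t_1, \dots, t_k$ and
therefore acts on $F_k(M)$. Lemma \ref{LemInj} shows that $t_{k+1}$ is
injective on $F_k(M)$. Its cokernel is $F_{k+1}(M)$.

Now let $0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow 0$ be an
exact sequence of finitely generated $A$-modules. The sequence
$$
0\rightarrow F_k(M')\rightarrow F_k(M)\rightarrow F_k(M'')\rightarrow 0
$$
is exact for $k = 0$, since $K$ is a field. If it is exact for some
$k < 2n$, then it is exact for $k+1$ by the snake lemma, because $t_{k+1}$
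is injective on $F_k(M'')$. Finally $F_{2n}(M) = M\otimes_A T$, as
$z_1, \dots, z_{2n}$ generate $A$. Taking $M = A$, we see that
$I\otimes_A T\rightarrow T$ is injective for every right ideal $I$ of
$A$. Therefore $T$ is flat.
\end{proof}

\section{Additive functions on torsion modules}

In this section $S$ is the $n$-th Weyl algebra over $K$ and all
$S$-modules are finitely generated. An integer valued function $\nu$ on a
class of modules is called \emph{additive} if
$\nu(M) = \nu(M') + \nu(M'')$ for every exact sequence
$0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow 0$ in the class.

\subsection{Multiplicity in codimension one}

Every module $M$ has a good filtration $M_0\subset M_1\subset\cdots$ i.e.,
an exhaustive filtration compatible with the Bernstein filtration, such
that $\Gr(M)$ is finitely generated over $P$. It induces good filtrations
on submodules and quotients. For large $j$, $\dim_K M_j$ is a polynomial
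in $j$, whose leading term depends only on $M$
\cite[Chapter 1]{Bjork}.

If $h\in P$ is non-zero and homogeneous, the part of $P/hP$ of degree at
most $j$ has dimension
\begin{equation}\label{hilb}
\binom{j+2n}{2n} - \binom{j-\deg h+2n}{2n}
= \deg h\, \frac{j^{2n-1}}{(2n-1)!} + O(j^{2n-2})
\end{equation}
for large $j$. As $\Gr(S/rS) = P/\sigma(r)P$ for $r\neq 0$, it follows
that every torsion module $M$ satisfies
$$
\dim_K M_j = e(M)\, \frac{j^{2n-1}}{(2n-1)!} + O(j^{2n-2})
$$
for an integer $e(M)\geq 0$. The function $e$ is additive on torsion
modules, and $e(S/rS) = \deg r$.

\begin{Lemma}\label{LemPos}
If $r\in S\setminus\{0\}$ and $N$ is a non-zero submodule of $S/rS$, then
$e(N) > 0$.
\end{Lemma}
\begin{proof}
With the induced filtration, $\Gr(N)$ is a non-zero graded submodule of
$P/\sigma(r)P$. It contains the class of a homogeneous $g\in P$ not
divisible by $\sigma(r)$. Up to a shift of degrees, this class generates
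a copy of $P/hP$ with $h = \sigma(r)/\gcd(\sigma(r), g)$. So
$e(N)\geq \deg h > 0$ by \eqref{hilb}.
\end{proof}

\subsection{Uniqueness}

Recall that every module $N$ has a finite resolution by free modules of
finite rank. Indeed, lifting homogeneous generators of $\Gr(N)$ gives a
surjection $F\rightarrow N$ from a filtered free module of finite rank,
whose kernel $N_1$ has $\Gr(N_1) = \Ker(\Gr(F)\rightarrow\Gr(N))$. Repeat
this with $N_1$ and so on. By Hilbert's syzygy theorem $\Gr(N_{2n})$ is
free over $P$, and then $N_{2n}$ is free over $S$.

\begin{Proposition}\label{PropUnique}
If $\lambda$ is an additive function on torsion modules with
$\lambda(S/rS) = \deg r$ for every $r\in S\setminus\{0\}$, then
$\lambda = e$.
\end{Proposition}
\begin{proof}
The function $\nu = \lambda - e$ is additive and vanishes on the modules
$S/rS$. It suffices to extend $\nu$ to an additive function on all modules
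vanishing on the free ones, since such a function is zero by the
existence of finite free resolutions.

Call a subset $B$ of a module $N$ a \emph{frame} if it maps bijectively to
a basis of $N\otimes_S Q(S)$. Frames exist, the submodule $BS$ generated
by a frame is free on $B$, and $N/BS$ is torsion. We claim that
$$
\tilde\nu(N) = \nu(N/BS)
$$
is independent of $B$. By the exchange lemma for bases, it is enough to
compare two frames $C\cup\{b\}$ and $C\cup\{b'\}$ differing in one element.
Replacing $N$ by $N/CS$, we may assume that $C$ is empty. Since $N/bS$ is
torsion and $b'S$ is free, we have $br = b'r'\neq 0$ for some
$r, r'\in S$. As $bS/brS\cong S/rS$ and $b'S/b'r'S\cong S/r'S$,
$$
\nu(N/bS) = \nu(N/brS) = \nu(N/b'r'S) = \nu(N/b'S).
$$
This proves the claim. Clearly $\tilde\nu$ extends $\nu$ and vanishes on
free modules.

Given an exact sequence
$0\rightarrow N'\rightarrow N\rightarrow N''\rightarrow 0$, choose frames
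$B'$ of $N'$ and $B''$ of $N''$. Together with a lift of $B''$, the set
$B'$ forms a frame $B$ of $N$, and
$$
0\rightarrow N'/B'S\rightarrow N/BS\rightarrow N''/B''S\rightarrow 0
$$
is exact. Therefore $\tilde\nu$ is additive.
\end{proof}

\section{Birational endomorphisms}

Let $D$ be a division ring. The Dieudonn\'e determinant
\cite[Chapter IV, \S1]{Artin} is a group homomorphism
$\det: \GL_m(D)\rightarrow D^\times/[D^\times, D^\times]$ for each $m$. It
is the canonical map for $m = 1$, and the determinant of a block
triangular matrix is the product of the determinants of its diagonal
blocks.

Fix a group homomorphism $w: D^\times\rightarrow \ZZ$ and let $D[t]$ be the
polynomial ring in a central variable. Suppose that $V$ is a
$D[t]$-module of finite dimension over $D$ on which $t$ is bijective. We
let $w(V)\in\ZZ$ denote the value of $w$ on the determinant of the matrix
of $t$ in a basis of $V$, with $w(0) = 0$. By the properties above, $w(V)$
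is independent of the basis and additive in $V$.

\begin{Lemma}\label{LemComp}
Let $f = c_0 + c_1 t + \cdots + c_m t^m\in D[t]$ with $c_0, c_m\neq 0$.
Then $V = D[t]/fD[t]$ has dimension $m$, $t$ is bijective on $V$ and
$w(V) = w(c_0) - w(c_m)$.
\end{Lemma}
\begin{proof}
We may assume that $m\geq 1$. The classes of $1, t, \dots, t^{m-1}$ form a
basis of $V$, and $t^m = -\sum_{i<m} t^i c_i c_m^{-1}$ in $V$. Moving the
last column of the matrix of $t$ to the front gives a triangular matrix
with diagonal $-c_0c_m^{-1}, 1, \dots, 1$. Permutation matrices and $-1$
have finite order, so they contribute zero.
\end{proof}

\begin{Theorem}\label{ThmBirat}
Let $\varphi$ be an endomorphism of $A = A_n(K)$ with image $S$. If
$Q(S) = Q(A)$, then $\varphi$ is an automorphism.
\end{Theorem}
\begin{proof}
We must show that $S = A$. Write $\deg_S$ for the degree on the Weyl
algebra $S$ with respect to its generators $\varphi(z_i)$. Let
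$L = K(v_1, \dots, v_{2n})$ be a field of rational functions and
$D = Q(A\otimes_K L)$. The division subring $Q(S\otimes_K L)$ contains $L$
and $Q(S) = Q(A)$, so it equals $D$. The degree on the Weyl algebra
$S\otimes_K L$ over $L$ therefore gives a homomorphism
$w: D^\times\rightarrow\ZZ$, which extends $\deg_S$ and vanishes on
$L^\times$.

Since the elements $v_i t$ are central in $D[t]$, there is a homomorphism
$$
\gamma: A\rightarrow D[t]\qquad\text{with}\qquad \gamma(z_i) = z_i + v_i t.
$$
For $a\in A\setminus\{0\}$, the polynomial $\gamma(a)$ has constant term
$a$. Its leading coefficient is the symbol of $a$ in $A$ evaluated at
$(v_1, \dots, v_{2n})$, which lies in $L^\times$.

View $D[t]$ as a left $S$-module through $\gamma$ and put
$V(M) = M\otimes_S D[t]$ for an $S$-module $M$. The ring $D[t]$ is
noetherian, so $V$ is exact by Theorem \ref{ThmFlat}. For
$r\in S\setminus\{0\}$ we have $V(S/rS) = D[t]/\gamma(r)D[t]$, and Lemma
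\ref{LemComp} gives
$$
w(V(S/rS)) = w(r) = \deg_S r.
$$
If $M$ is a finitely generated torsion $S$-module, then $V(M)$ is a
quotient of a finite direct sum of such modules $V(S/rS)$. Hence it is
finite dimensional over $D$, and $t$ is surjective and thus bijective on
it. So $M\mapsto w(V(M))$ is an additive function on finitely generated
torsion $S$-modules, and by Proposition \ref{PropUnique}
\begin{equation}\label{key}
w(V(M)) = e(M).
\end{equation}

Now let $a\in A$. Write $a = r^{-1}s$ with $r, s\in S$ and $r\neq 0$, and
put $J = rS + sS$. As $\gamma(s) = \gamma(r)\gamma(a)$,
$$
V(S/J) = D[t]/\gamma(r)D[t] = V(S/rS).
$$
By \eqref{key}, $e(S/J) = e(S/rS)$ and therefore $e(J/rS) = 0$. Lemma
\ref{LemPos} gives $J = rS$. Thus $s\in rS$ and $a\in S$.
\end{proof}

\begin{Remark}
We close with two comments on the hypotheses.
\begin{enumerate}[(i)]
\item
The proof of Theorem \ref{ThmFlat} needs characteristic zero in order to
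divide by $m$ in Lemma \ref{LemInj}. This cannot be avoided, since
\cite[\S2.2]{LT} exhibits a non-flat endomorphism of the first Weyl
algebra in every positive characteristic.
\item
Lauritzen and Thomsen have recently observed that their two theorems
remain true in characteristic $p > \deg\varphi$ \cite[\S4]{LTlifts}. Our
arguments do not cover that case, as the exponent $m$ in Lemma
\ref{LemInj} comes with no bound.
\end{enumerate}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Adjamagbo}
K.~Adjamagbo, \emph{Adjamagbo determinant and Serre conjecture for linear
groups over Weyl algebras}, arXiv:0801.1207.

\bibitem{Artin}
E.~Artin, \emph{Geometric algebra}, Interscience, New York, 1957.

\bibitem{BCW}
H.~Bass, E.~H. Connell, and D.~Wright, \emph{The Jacobian conjecture:
reduction of degree and formal expansion of the inverse}, Bull. Amer.
Math. Soc. (N.S.) \textbf{7} (1982), 287--330.

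\bibitem{BKK}
A.~Belov-Kanel and M.~Kontsevich, \emph{The Jacobian conjecture is stably
equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007),
209--218.

\bibitem{Bjork}
J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland,
Amsterdam, 1979.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Commutative algebra. Chapters 1--7}, Springer, Berlin,
1989.

\bibitem{Coutinho}
S.~C. Coutinho, \emph{A primer of algebraic $D$-modules}, Cambridge
University Press, Cambridge, 1995.

\bibitem{Dixmier}
J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France
\textbf{96} (1968), 209--242.

\bibitem{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse
sheaves, and representation theory}, Birkh\"auser, Boston, 2008.

\bibitem{KF}
A.~Kanel-Belov and T.~Fedorov, \emph{The generalized Dixmier conjecture
and the two-dimensional Jacobian conjecture}, arXiv:2610.33919.

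\bibitem{Keller}
O.-H. Keller, \emph{Ganze Cremona-Transformationen}, Monatsh. Math. Phys.
\textbf{47} (1939), 299--306.

\bibitem{LT}
N.~Lauritzen and J.~F. Thomsen, \emph{Two properties of endomorphisms of
Weyl algebras}, arXiv:1508.02499.

\bibitem{LTgraph}
N.~Lauritzen and J.~F. Thomsen, \emph{The graph of a Weyl algebra
endomorphism}, arXiv:1904.03128.

\bibitem{LTlifts}
N.~Lauritzen and J.~F. Thomsen, \emph{Lifts of endomorphisms of Weyl
algebras modulo $p^2$}, arXiv:2601.23110.

\bibitem{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math.,
vol. 341, Springer, Berlin, 1973, pp.~85--147.

\bibitem{SK}
M.~Sato and M.~Kashiwara, \emph{The determinant of matrices of
pseudo-differential operators}, Proc. Japan Acad. \textbf{51} (1975),
17--19.

\bibitem{Sridharan}
R.~Sridharan, \emph{Filtered algebras and representations of Lie
algebras}, Trans. Amer. Math. Soc. \textbf{100} (1961), 530--550.

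\bibitem{Tsuchimoto}
Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures},
Osaka J. Math. \textbf{42} (2005), 435--452.

\end{thebibliography}

\end{document}
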